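\documentclass[reqno,twoside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\BIF}{\mathcal{BIF}}
\newcommand{\ind}{\operatorname{ind}}
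\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}

\begin{document}

\title[Global bifurcation index without a functional]{Global bifurcation index without a functional and unbounded continua in the B\'enard problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bifurcation index of an orbit, with values in the Euler ring of a compact Lie group, needs no variational structure. It governs the continua of relative equilibria of equivariant semilinear equations, including strongly indefinite ones. The main application is to convection between rigid plates. For every Prandtl number and every horizontal period, each critical Rayleigh number is the origin of a continuum of steady or uniformly travelling flows which reaches all larger Rayleigh numbers.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide the Rabinowitz alternative \cite{Rab71} for problems which have a continuous symmetry but no functional. By this alternative, a continuum bifurcating from a family of trivial solutions is unbounded or returns to the family. The Leray--Schauder index of a non-degenerate solution is $\pm1$, so its jumps alternate in sign and cannot rule out the return. For scalar equations nodal properties sometimes do this \cite{Rab71,HK}. For systems they are seldom available.

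For invariant functionals there is a finer tool, the degree for equivariant gradient maps \cite{Dan,Geba,GR}. Its values lie in the Euler ring $U(G)$ of the symmetry group, and when $\dim G>0$ its jumps can all have the same sign. Rybicki \cite{Ryb96} proved in this way that the continua of semilinear equations on spheres are unbounded. Go{\l}\k{e}biewska and Stefaniak \cite{GS} studied the index of a critical orbit of a strongly indefinite functional and obtained, under a parity assumption, unbounded continua for non-cooperative Neumann systems. Later developments can be found in \cite{GRS,Ste1,Ste2}. All these results rest on the variational structure.

Our first goal is to remove this structure. The solutions which the index counts in general are the relative equilibria, that is, the states which move along their own group orbit. For gradient maps these are just the critical points. In Theorem \ref{thm:Rab} we prove the Rabinowitz alternative, with the sum formula in $U(G)$, for relative equilibria bifurcating from an orbit. The group, the isotropy group of the orbit and the signs of the principal part are arbitrary, and the linearisation need not be symmetric. The proof uses only the classical fixed point index, applied on orbit spaces.

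Our second and main goal is the B\'enard problem
\begin{equation}\label{eq:benard}
\left\{\begin{array}{rcll}
\Pra^{-1}\big(v_t+(v\cdot\nabla)v\big)+\nabla p&=&\Delta v+\Ra\,\theta e_2,\quad \operatorname{div}v=0&\text{in }\cU,\\
\theta_t+v\cdot\nabla\theta&=&\Delta\theta+v_2&\text{in }\cU,\\
v=0,\quad\theta&=&0&\text{on }\partial\cU,
\end{array}\right.
\end{equation}
in the layer $\cU=(\bR/\ell\bZ)\times(0,1)$ with coordinates $(x,z)$. Here $v$ is the velocity and $\theta$ is the deviation of the temperature from the conduction profile. This is one of the classical examples of bifurcation theory. Yudovich \cite{Yud} and Rabinowitz \cite{Rab68} constructed the convective solutions near the critical Rayleigh numbers. The a priori bounds of \cite{Rab73} leave two possibilities for a global continuum: it extends to $\Ra=\infty$ or it falls back to the conduction state. Rolls have been followed numerically to very large Rayleigh numbers \cite{WGD}. To our knowledge, the second possibility has not been excluded for rigid plates, even at the first critical number.

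In Theorem \ref{thm:benard} we exclude it, for all $\Pra$, all $\ell$ and all critical numbers, in the class of flows which are steady in some uniformly translating frame. The reason is simple. On the space of orbits of horizontal translations the conduction state has the index $1-k$, where $2k$ is the number of its unstable modes, and this integer can only decrease.

We do not prove that the flows on the continuum are steady in the frame of the plates. We show that the steady part is unbounded unless travelling waves branch off from it (Corollary \ref{cor:drift}). Example \ref{ex:drift} shows that symmetry alone cannot give more.

Several of the ideas have predecessors. Fiedler \cite{Fie} treated frozen and rotating waves together in a global theory for the circle group. Degrees for maps orthogonal to the orbits are due to Rybicki \cite{Ryb94} for the circle and to Ize and Vignoli \cite{IV} for abelian groups; see \cite{Gha} for a recent two-parameter sum formula. For $G=SO(2)$ and a trivial orbit reduced to a point, Theorem \ref{thm:Rab} is close to these works, and what is new there is the application. Separating the drift from the motion normal to an orbit goes back to Krupa \cite{Kru}. Lefschetz numbers on orbit spaces were studied by Laitinen and L\"uck \cite{LL}. The sign argument in Theorem \ref{thm:unb} is that of \cite{Ryb96,GS}.

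\section{Preliminaries}

In this section and the next one $G$ is a compact Lie group with Lie algebra $\fg$. We write $G(u)$ for the orbit of $u$, $G_u$ for its isotropy group and $\fg u$ for the tangent space to $G(u)$ at $u$. Subgroups are closed.

\subsection{The Euler ring}

The Euler ring $U(G)$ is the free abelian group on the classes $\chi_G(G/H^+)$, one for each conjugacy class of subgroups, see \cite[IV.1]{tD}. Every pointed finite $G$-CW-complex $X$ has a class $\chi_G(X)\in U(G)$, and the product $\star$ comes from the smash product. The zero of $U(G)$ is denoted by $\Theta$.

Let $W$ be a finite dimensional representation of a subgroup $H$ and $S^W$ its one-point compactification. The one-point compactification of $G\times_HW$ is $G^+\wedge_HS^W$, a finite $G$-CW-complex by \cite{Ill}. Put
\[
\tau(W)=\chi_G(G^+\wedge_HS^W).
\]
If $E$ is a representation of the whole group $G$, then $\chi_G(S^E)$ is invertible \cite{GR} and
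\begin{equation}\label{eq:susp}
\tau(W\oplus E)=\tau(W)\star\chi_G(S^E).
\end{equation}

For a subgroup $K$ with normaliser $N(K)$ and a $G$-space $X$ put $X^{[K]}=X^K/N(K)$. The sets $(G/H)^{[K]}$ are finite \cite[II.5.7]{Bre}. Hence $X^{[K]}$ is a finite CW-complex whenever $X$ is a finite $G$-CW-complex, and
\[
m_K(\chi_G(X))=\chi(X^{[K]})-1
\]
defines an additive map $m_K\colon U(G)\to\bZ$.

\begin{Lemma}\label{lem:marks}
If $m_K(a)=0$ for all $K$, then $a=\Theta$.
\end{Lemma}

\begin{proof}
The number $m_K(\chi_G(G/H^+))$ vanishes unless $K$ is conjugate to a subgroup of $H$, and it equals $1$ for $K=H$. If $a\neq\Theta$, take $K$ maximal among the subgroups whose classes occur in $a$. Then $m_K(a)$ is the coefficient of this class.
\end{proof}

\begin{Lemma}\label{lem:circle}
Let $W$ be a representation of $G=SO(2)$ and $\dim W=\dim W^G+2k$. Then $m_{\{e\}}(\chi_G(S^W))=(-1)^{\dim W^G}(1-k)$.
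\end{Lemma}

\begin{proof}
If $W^G=\{0\}$, then $S^W/G$ is the unreduced suspension of a weighted projective space of complex dimension $k-1$. The latter has Euler characteristic $k$, so $\chi(S^W/G)=2-k$. Each trivial summand suspends $S^W/G$ once more.
\end{proof}

\subsection{The fixed point index}

Let $Y$ be a Euclidean neighbourhood retract, for instance an open subset of a finite CW-complex. A continuous map from an open subset of $Y$ to $Y$, with a compact set of fixed points, has an integer fixed point index \cite[VII.5--6]{Dold}. We need the following properties.

The index is additive and depends only on the map near its fixed points. It is invariant under homotopies with a compact set of fixed points, even if the domain varies. If the map takes values in a closed neighbourhood retract $Y_0\subset Y$, then it has the same index as its restriction to $Y_0$. The index of a constant map with a fixed point is $1$. If $Y$ is compact, then a self-map of $Y$ homotopic to the identity has the index $\chi(Y)$.

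\subsection{Vectors transverse to orbits}

Let $V$ be a finite dimensional orthogonal $G$-representation.

\begin{Lemma}\label{lem:transverse}
Suppose that $u_k\to u$ and $w_k\to w$ in $V$, where $w$ is fixed by $G_u$ and $w\notin\fg u$. Let $\varepsilon_k\to0$, $\varepsilon_k>0$. Then $w_k\notin\fg u_k$ and $u_k-\varepsilon_kw_k\notin G(u_k)$ for large $k$.
\end{Lemma}

\begin{proof}
The component $w'\neq0$ of $w$ orthogonal to $\fg u$ is fixed by $G_u$. By the slice theorem \cite{Bre}, the formula $\psi(g(u+v))=\langle w',v\rangle$, for small $v\perp\fg u$, defines a smooth invariant function near $G(u)$ with $\nabla\psi(u)=w'$. Thus $\langle\nabla\psi(u_k),w_k\rangle\to|w'|^2$, whereas $\nabla\psi(u_k)\perp\fg u_k$. Similarly, $\psi(u_k-\varepsilon_kw_k)-\psi(u_k)=-\varepsilon_k(|w'|^2+o(1))$ is not zero for large $k$.
\end{proof}

\section{Index of an orbit without a functional}

We first attach integers to an arbitrary equivariant map in finite dimensions. Then we define the index of an orbit in a Hilbert space and prove the global theorem.

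\subsection{The finite dimensional case}

Let $\Omega\subset V$ be open, bounded and invariant, and let $f\colon cl(\Omega)\to V$ be continuous and equivariant. A point $u$ is a \emph{relative equilibrium} of $f$ if $f(u)\in\fg u$. We call $f$ \emph{admissible} if it has no relative equilibria on $\partial\Omega$.

The map $u\mapsto u-\varepsilon f(u)$ induces maps $\varphi^K_\varepsilon\colon cl(\Omega)^{[K]}\to V^{[K]}$. Since $f(u)$ is fixed by $G_u$, Lemma \ref{lem:transverse} has the following consequence. Over a compact invariant set which contains no relative equilibria, $\varphi_\varepsilon^K$ has no fixed points for all small $\varepsilon>0$. The same is true for compact families of maps. So for an admissible $f$ we can define
\[
d_K(f,\Omega)=\text{the fixed point index of $\varphi^K_\varepsilon$ on $\Omega^{[K]}$, for small $\varepsilon>0$.}
\]
The integers $d_K$ are additive with respect to $\Omega$. They are invariant under equivariant homotopies, with varying domains, which have no relative equilibria on the boundary.

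Fix $u_0\in V$ and put $H=G_{u_0}$, $S=(\fg u_0)^\perp$. Let $\delta$ be so small that $[g,v]\mapsto g(u_0+v)$ is an open embedding of $G\times_H\{v\in S\colon|v|<2\delta\}$, and let $U_\delta$ be the image of the part where $|v|<\delta$. We call a linear operator \emph{hyperbolic} if it has no eigenvalues on the imaginary axis.

\begin{Lemma}\label{lem:orbit}
Let $M\colon S\to S$ be linear, $H$-equivariant and hyperbolic, and let $W$ be its spectral subspace corresponding to the left half-plane. Then the map $f_M(g(u_0+v))=gMv$ is admissible on $U_\delta$ and $d_K(f_M,U_\delta)=m_K(\tau(W))$.
\end{Lemma}

\begin{proof}
The vector $Mv$ is tangent to the fibre of $G\times_HS$. If it is also tangent to the orbit, then $Mv=\eta v$ for some $\eta$ in the Lie algebra of $H$. The operators $M$ and $\eta$ commute, and on $\ker(M-\eta)$ the operator $M$ is skew. Hence $v=0$, and $f_M$ is admissible.

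Let $W'$ be the complementary spectral subspace and $T_0=Id-\varepsilon M$. For small $\varepsilon$, the eigenvalues of $T_0$ on $W$ have real parts greater than $1$, and those on $W'$ have moduli less than $1$. Let $T_1=2\,Id$ on $W$ and $T_1=0$ on $W'$. The operators $T_t=(1-t)T_0+tT_1$ have no eigenvalues on the unit circle. If $T_tv=hv$ with $h\in H$, then $|T_t^jv|=|h^jv|=|v|$ for all $j\ge 0$, so $v=0$. Therefore the maps induced by $[g,v]\mapsto[g,T_tv]$ on $(G\times_HS)^{[K]}$ fix only the zero section.

It follows that $d_K(f_M,U_\delta)$ is the index of the map induced by $T_1$. This in turn is the index of $[g,w]\mapsto[g,2w]$ on $(G\times_HW)^{[K]}$. The last map extends to $Y=(G^+\wedge_HS^W)^{[K]}$, and the extension is homotopic to the identity. Its only additional fixed point is the base point. The index there is $1$, as the homotopy $[g,w]\mapsto[g,tw]$, $2\le t\le\infty$, shows. Thus $d_K(f_M,U_\delta)=\chi(Y)-1$.
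\end{proof}

\subsection{Index of an orbit}\label{subsec:index}

Let $\bH$ be a real Hilbert space with a strongly continuous orthogonal action of $G$. We consider the equation
\begin{equation}\label{eq:rel}
Au-F(u,\lambda)=\xi u\quad\text{for some }\xi\in\fg,
\end{equation}
where $\xi u$ is the derivative of $\exp(t\xi)u$ at $t=0$. Its solutions $(u,\lambda)\in D(A)\times\bR$ are again called relative equilibria. They correspond to the solutions $\exp(-t\xi)u$ of $u_t+Au=F(u,\lambda)$. Our assumptions are:
\begin{enumerate}
\item[(d1)] $A$ is self-adjoint, commutes with $G$ and has a compact inverse. For some $\alpha\in(0,1)$, every $\xi\in\fg$ acts as a bounded operator from $\bX=D(|A|^\alpha)$, with the norm $\|u\|_\bX=\||A|^\alpha u\|$, to $\bH$.
\item[(d2)] $F\colon\bX\times\bR\to\bH$ is continuous, equivariant and bounded on bounded sets.
\item[(d3)] $u_0$ belongs to an eigenspace of $A$, $Au_0=F(u_0,\lambda)$ for all $\lambda$, and
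\[
F(u_0+v,\lambda)=F(u_0,\lambda)+B(\lambda)v+R(v,\lambda).
\]
Here $B(\lambda)\colon\bX\to\bH$ is bounded and norm continuous in $\lambda$, and $\|R(v,\lambda)\|=o(\|v\|_\bX)$ locally uniformly in $\lambda$.
\end{enumerate}
The case $u_0=0$ is allowed, and $A$ may be unbounded in both directions.

Put $H=G_{u_0}$ and let $\fh$ be its Lie algebra. Let $\bS=(\fg u_0)^\perp\subset\bH$ and let $P$ be the orthogonal projection onto $\bS$. It commutes with $A$ and $H$. Denote by $\Lambda$ the set of $\lambda$ for which the operator $A-PB(\lambda)$ on $\bS$ is not hyperbolic. We also assume:
\begin{enumerate}
\item[(d4)] $\Lambda$ has no accumulation points.
\end{enumerate}

Let $\bH^n$ be the sum of the eigenspaces of $A$ with eigenvalues in $[-n,n]$, and let $\pi_n$ be the orthogonal projection onto it. We always take $n$ so large that $u_0\in\bH^n$, and we put $\bH^\infty=D(A)$, $\pi_\infty=Id$. Define
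\[
f_n(u,\lambda)=Au-\pi_nF(u,\lambda),\qquad M_n(\lambda)=A-P\pi_nB(\lambda)\pi_n,
\]
the first on $\bH^n\times\bR$ and the second on $\bS\cap D(A)$. Each $\xi\in\fg$ is skew on every eigenspace of $A$. Hence $\langle Au,\xi u\rangle=0$, and $f_n(u,\lambda)=\xi u$ implies
\begin{equation}\label{eq:pyth}
\|Au\|^2+\|\xi u\|^2=\|\pi_nF(u,\lambda)\|^2.
\end{equation}

Denote by $U_\delta$ the open $\delta$-neighbourhood of $G(u_0)$ in $\bX$. Apply the slice theorem in the eigenspace containing $u_0$ and take the product with its orthogonal complement. This shows that, for small $\delta$, the map $[g,v]\mapsto g(u_0+v)$ identifies $G\times_H\{v\in\bS\cap\bX\colon\|v\|_\bX<\delta\}$ with $U_\delta$. So Lemma \ref{lem:orbit} applies in every $\bH^n$, equipped with the scalar product of $\bX$, with the same $\delta$.

\begin{Lemma}\label{lem:resolvent}
Let $J\subset\bR\setminus\Lambda$ be compact. There are $n_1$ and $C$ with the following property. If $\lambda\in J$, $n_1\le n\le n'\le\infty$, $t\in[0,1]$ and $M=tM_n(\lambda)+(1-t)M_{n'}(\lambda)$, then
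\[
\|v\|_\bX\le C\|(M-i\omega)v\|,\qquad\|v\|_\bX\le C\|(M-\eta)v\|
\]
for all $\omega\in\bR$, $\eta\in\fh$ and all $v$ in the complexification of $\bS\cap D(A)$.
\end{Lemma}

\begin{proof}
Suppose that the first estimate fails. Then $(M^{(k)}-i\omega_k)v_k\to0$ with $\|v_k\|_\bX=1$, for operators $M^{(k)}$ as above with $n_k\to\infty$ and $\lambda_k\to\lambda\in J$. The numbers $\|(A-i\omega_k)v_k\|^2=\|Av_k\|^2+\omega_k^2\|v_k\|^2$ are bounded. The embedding $D(A)\subset\bX$ is compact, so along a subsequence $v_k\to v\neq0$ in $\bX$, and then $\omega_k\to\omega$. In the limit $(A-PB(\lambda))v=i\omega v$, which contradicts $\lambda\notin\Lambda$.

The complexification of $\bS$ is the sum of the eigenspaces of $\eta$, whose eigenvalues are imaginary. This sum is orthogonal both in $\bH$ and in $\bX$. Since $M$ commutes with $H$, it preserves the summands. So the second estimate follows from the first.
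\end{proof}

Let $\lambda\notin\Lambda$ and let $n$ be large and finite. Denote by $W_n(\lambda)$ the spectral subspace of $M_n(\lambda)$ on $\bS\cap\bH^n$ corresponding to the left half-plane, and by $E_n$ the negative subspace of $A$ on $\bH^n$. We define the \emph{index of the orbit} by
\[
\ind(\lambda)=\chi_G(S^{E_n})^{-1}\star\tau(W_n(\lambda))\in U(G).
\]
By Lemma \ref{lem:resolvent}, for $n'>n$ the segment joining $M_n(\lambda)$ and $M_{n'}(\lambda)$ consists of hyperbolic operators on $\bS\cap\bH^{n'}$. Hence the $H$-representations $W_{n'}(\lambda)$ and $W_n(\lambda)\oplus(E_{n'}\ominus E_n)$ are equivalent, and by \eqref{eq:susp} the index does not depend on $n$. In the same way it is locally constant on $\bR\setminus\Lambda$. For $\lambda_0\in\Lambda$ and small $\rho>0$ put
\[
\BIF_G(\lambda_0)=\ind(\lambda_0+\rho)-\ind(\lambda_0-\rho).
\]

\begin{Lemma}\label{lem:isolated}
Let $J\subset\bR\setminus\Lambda$ be compact. There are $n_1$ and $\delta>0$ such that
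\[
(1-t)M_n(\lambda)v+tf_n(u_0+v,\lambda)\notin\fg(u_0+v)
\]
whenever $\lambda\in J$, $n_1\le n\le\infty$, $t\in[0,1]$, $v\in\bS\cap\bH^n$ and $0<\|v\|_\bX\le\delta$.
\end{Lemma}

\begin{proof}
Suppose that this vector equals $(\eta+\zeta)(u_0+v)$, where $\eta\in\fh$ and $\zeta$ lies in a fixed complement of $\fh$. We have $f_n(u_0+v,\lambda)=Av-\pi_n(B(\lambda)v+R(v,\lambda))$, and both $Av$ and $\eta(u_0+v)=\eta v$ belong to $\bS$. Applying $Id-P$ we get
\[
\|\zeta u_0\|\le C\|v\|_\bX+C|\zeta|\,\|v\|_\bX.
\]
Since $|\zeta|\le C\|\zeta u_0\|$, this gives $|\zeta|\le C\|v\|_\bX$ for small $\delta$. Applying $P$ we get
\[
(M_n(\lambda)-\eta)v=tP\pi_nR(v,\lambda)+P\zeta v=o(\|v\|_\bX),
\]
uniformly in $n$, $t$ and $\lambda$. For small $\delta$ this contradicts Lemma \ref{lem:resolvent}.
\end{proof}

In the next lemma the velocities $\xi_k$ need not be bounded.

\begin{Lemma}\label{lem:compact}
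Let $(u_k,\lambda_k)$ be bounded in $\bX\times\bR$, $u_k\in\bH^{n_k}$ and $f_{n_k}(u_k,\lambda_k)=\xi_ku_k$, where $n_k\le\infty$ and $n_k\to\infty$. Then a subsequence converges in $\bX\times\bR$ to a solution of \eqref{eq:rel}.
\end{Lemma}

\begin{proof}
By \eqref{eq:pyth} the sequence $Au_k$ is bounded. So we may assume that $(u_k,\lambda_k)\to(u,\lambda)$ in $\bX\times\bR$, with $u\in D(A)$. The vector $w=Au-F(u,\lambda)$ is fixed by $G_u$, and $\pi_mw=\lim_k\xi_k\pi_mu_k$ for every finite $m$.

The isotropy groups of $\pi_mu$ decrease to $G_u$. A decreasing sequence of compact Lie groups is eventually constant, so they equal $G_u$ for large $m$. For such $m$, Lemma \ref{lem:transverse} gives $\pi_mw=\eta_m\pi_mu$, with a unique $\eta_m$ in a fixed complement of the Lie algebra of $G_u$. Applying $\pi_m$ to the identity for $m+1$, we see that $\eta_m=\eta$ does not depend on $m$. Hence $w=\eta u$.
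\end{proof}

\subsection{Global bifurcations from the orbit}

Put $\cT=G(u_0)\times\bR$. Let $\cN$ be the set of solutions of \eqref{eq:rel} outside $\cT$, and let
\[
\cZ=\cN\cup(G(u_0)\times\Lambda)\subset\bX\times\bR.
\]
By Lemmas \ref{lem:isolated} and \ref{lem:compact}, the set $\cZ$ is closed and its bounded closed subsets are compact. For $\lambda_0\in\Lambda$, denote by $\cC(\lambda_0)\subset\cZ$ the preimage of the connected component of $\cZ/G$ containing $G(u_0)\times\{\lambda_0\}$. If $G$ is connected, this is simply a component of $\cZ$.

\begin{Theorem}\label{thm:Rab}
Assume (d1)--(d4) and fix $\lambda_0\in\Lambda$. Then either $\cC(\lambda_0)$ is unbounded, or $\cC(\lambda_0)\cap\cT=G(u_0)\times\{\mu_1,\ldots,\mu_s\}$ and
\[
\BIF_G(\mu_1)+\ldots+\BIF_G(\mu_s)=\Theta\in U(G).
\]
\end{Theorem}

\begin{proof}
Suppose that $\cC(\lambda_0)$ is bounded, hence compact. By (d4) it meets $\cT$ at finitely many parameters $\mu_1,\ldots,\mu_s$. A compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods. So there is a compact invariant set $\cK\supset\cC(\lambda_0)$, open in $\cZ$, with $\cK\cap\cT=\cC(\lambda_0)\cap\cT$.

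Choose $\rho>0$ such that the intervals $I_j=[\mu_j-\rho,\mu_j+\rho]$ are disjoint and the sets $cl(U_\rho)\times I_j$ do not meet $\cZ\setminus\cK$. The set $J$ of the endpoints of these intervals is disjoint from $\Lambda$. Take $\delta<\rho$ as in Lemma \ref{lem:isolated}, and so small that
\[
\cK\cap(cl(U_\delta)\times\bR)\subset\bX\times\textstyle\bigcup_j\operatorname{int}I_j.
\]
The compact set $\cK\setminus(U_\delta\times\bR)$ has a bounded invariant open neighbourhood $\cO_1$ at a positive distance from the closed set $\cT\cup(\cZ\setminus\cK)\cup(cl(U_\delta)\times J)$. Put
\[
\cO=\cO_1\cup\textstyle\bigcup_j(U_\delta\times\operatorname{int}I_j).
\]
Then $\cK\subset\cO$, and the only solutions of \eqref{eq:rel} on $\partial\cO$ are the points of $G(u_0)\times J$.

The same is true of the relative equilibria of $f_n$ on $\partial\cO\cap(\bH^n\times\bR)$, for large $n$. Indeed, by Lemma \ref{lem:compact} any other ones would accumulate, as $n\to\infty$, at a point of $G(u_0)\times J$. Near such a point $\partial\cO$ coincides with $U_\delta\times J$, and there Lemma \ref{lem:isolated} excludes them.

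Fix a large finite $n$ and a subgroup $K$. Write $\cO_\lambda$ for the section of $\cO$ at $\lambda$, and for $\lambda\notin J$ put
\[
d(\lambda)=d_K\big(f_n(\cdot,\lambda),\cO_\lambda\cap\bH^n\big).
\]
This function is locally constant on $\bR\setminus J$ and vanishes for large $|\lambda|$.

Let $\mu$ be an endpoint of $I_j$ and let $\lambda\ne\mu$ be close to $\mu$. If $\lambda\notin I_j$, then $\cO_\lambda=(\cO_1)_\lambda$. If $\lambda\in I_j$, then $\cO_\lambda$ is the disjoint union of $(\cO_1)_\lambda$ and $U_\delta$. For $\lambda$ near $\mu$ there are no relative equilibria on $\partial\cO_1$, so the contribution of $\cO_1$ does not change at $\mu$. Thus, on entering $I_j$ through $\mu$, the function $d$ increases by
\[
d_K\big(f_n(\cdot,\mu),U_\delta\cap\bH^n\big)=m_K\big(\tau(W_n(\mu))\big).
\]
The equality follows from the homotopy in Lemma \ref{lem:isolated} and from Lemma \ref{lem:orbit}. The jumps of $d$ add up to zero, so
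\[
m_K\Big(\sum_{j=1}^s\big(\tau(W_n(\mu_j+\rho))-\tau(W_n(\mu_j-\rho))\big)\Big)=0.
\]
The choice of $n$ did not depend on $K$. By Lemma \ref{lem:marks} the sum in the brackets equals $\Theta$. It remains to multiply it by $\chi_G(S^{E_n})^{-1}$.
\end{proof}

\begin{Remark}
If $F$ is the gradient of an invariant functional, then $\langle F(u,\lambda),\xi u\rangle=0$, and \eqref{eq:rel} forces $\xi u=0$. The relative equilibria are then the critical points. Moreover, $G^+\wedge_HS^W$ is the Conley index of a non-degenerate critical orbit \cite{PRS}, and its Euler characteristic is the gradient degree \cite{Geba}. So in this case we recover the index and the sum formula of \cite{GS}.
\end{Remark}

Now let $G=SO(2)$, $u_0=0$ and $A>0$. Then $E_n=\{0\}$, the representation $W(\lambda)=W_n(\lambda)$ does not depend on large $n$ up to equivalence, and $\ind(\lambda)=\chi_G(S^{W(\lambda)})$. Define $k(\lambda)$ by $\dim W(\lambda)=\dim W(\lambda)^G+2k(\lambda)$.

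\begin{Theorem}\label{thm:unb}
In this situation let $I$ be an open interval such that, on $I\setminus\Lambda$, the parity of $\dim W(\lambda)^G$ is constant and $k(\lambda)$ is non-decreasing. If $k$ jumps at $\lambda_0\in I$, then $\cC(\lambda_0)$ is unbounded or contains a point $(0,\mu)$ with $\mu\notin I$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:circle}, for $\mu\in I\cap\Lambda$ the number $m_{\{e\}}(\BIF_G(\mu))$ is the jump of $k$ at $\mu$, multiplied by a sign which does not depend on $\mu$. So a finite sum of such numbers which includes the one at $\lambda_0$ is not zero. Apply Theorem \ref{thm:Rab}.
\end{proof}

\begin{Example}
Let $\Omega\subset\bR^N$ be a smooth bounded domain invariant under a circle of rotations. Consider the Neumann problem for $u_t-\Delta u=\lambda u+h(u)$ with $u\in\bR^p$ and $p$ even. Let $h\in C^1$ have a bounded derivative and satisfy $h(0)=0$, $h'(0)=0$. Take $A=1-\Delta$ and $\alpha=1/2$. Then $W(\lambda)$ is the sum of $p$ copies of the eigenspaces of $-\Delta$ with eigenvalues below $\lambda$, and Theorem \ref{thm:unb} applies with $I=\bR$. So an unbounded continuum of equilibria and rotating waves bifurcates from each eigenvalue which has a non-invariant eigenfunction. This is a counterpart of the last theorem of \cite{GS} in which $h$ need not be a gradient.
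\end{Example}

\begin{Example}\label{ex:drift}
The drift cannot be omitted from Theorem \ref{thm:unb}, even in the presence of a reflection. Let $O(2)$ act on $\bH=\mathbb{C}^2$ by unit scalars and conjugation. Put $A=\operatorname{diag}(1,3)$ and $F(u,\lambda)=\lambda u+|u|^2(-u_2,u_1)$. For $u\neq0$, equation \eqref{eq:rel} with $\xi u=icu$ implies $\lambda+ic=2\pm\sqrt{1-|u|^4}$. The nontrivial equilibria form a bounded arc of orbits, $(\lambda-2)^2+|u|^4=1$, joining the two bifurcation points. The continuum escapes to infinity through the rotating waves with $\lambda=2$ and $|u|>1$.
\end{Example}

\section{The B\'enard problem}

Fix $\Pra>0$ and $\ell>0$. We look for solutions of \eqref{eq:benard} of the form $(v,\theta)(x-ct,z)$ with $c\in\bR$. The group $G=\bR/\ell\bZ\cong SO(2)$ acts by translations in $x$. Put $\lambda=\sqrt{\Ra}$, $\vartheta=\lambda\theta$ and $u=(v,\vartheta)$.

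\subsection{Operators associated with the system}

Let $L^2_\sigma$ be the space of square integrable divergence free fields on $\cU$ with $v_2=0$ on $\partial\cU$. Its orthogonal complement in $L^2$ consists of the gradients of periodic pressures. Let $\Pi$ be the orthogonal projection onto $L^2_\sigma$. On $\bH=L^2_\sigma\times L^2(\cU)$ we use the scalar product
\[
\langle u,u'\rangle=\int_\cU\big(\Pra^{-1}v\cdot v'+\vartheta\vartheta'\big).
\]
Define
\[
Au=(-\Pra\,\Pi\Delta v,\,-\Delta\vartheta),\quad Bu=(\Pra\,\Pi(\vartheta e_2),\,v_2),\quad Q(u)=-\big(\Pi((v\cdot\nabla)v),\,v\cdot\nabla\vartheta\big),
\]
where $D(A)=\bH\cap H^2\cap H^1_0$. The flows we seek are exactly the solutions of
\begin{equation}\label{eq:wave}
Au-\lambda Bu-Q(u)=c\,\partial_xu.
\end{equation}
This is \eqref{eq:rel} with $F(u,\lambda)=\lambda Bu+Q(u)$. For the moment we let $\lambda$ range over $\bR$.

The operator $A$ is self-adjoint and positive and has a compact inverse. Moreover, $\|Au\|$ is equivalent to the $H^2$ norm and $\langle Au,u\rangle=\int_\cU(|\nabla v|^2+|\nabla\vartheta|^2)$, see \cite{Tem}. The operator $B$ is bounded and symmetric, because $\langle Bu,u'\rangle=\int_\cU(\vartheta v_2'+v_2\vartheta')$.

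Take $\alpha=3/4$. By interpolation, $\bX\subset H^{3/2}\subset W^{1,4}$. Hence $Q$ is a continuous quadratic map from $\bX$ to $\bH$, and for $u\in D(A)$
\begin{equation}\label{eq:Q}
\|Q(u)\|\le C\|u\|_{L^4}\|\nabla u\|_{L^4}\le C\|A^{1/2}u\|^{3/2}\|Au\|^{1/2},\qquad\langle Q(u),u\rangle=0.
\end{equation}
Thus (d1)--(d3) hold with $u_0=0$ and $B(\lambda)=\lambda B$.

Since $A-\lambda B$ is self-adjoint, $\Lambda$ is the set of $\lambda$ for which it has a nontrivial kernel. The operator $A^{-1/2}BA^{-1/2}$ is compact and symmetric, has infinite rank, and anticommutes with $(v,\vartheta)\mapsto(v,-\vartheta)$. Therefore
\[
\Lambda=\{\pm\lambda_j\colon j\ge1\},\qquad0<\lambda_1<\lambda_2<\ldots,\quad\lambda_j\to\infty,
\]
and (d4) holds. The numbers $\Ra_j=\lambda_j^2$ are the \emph{critical Rayleigh numbers}.

If $u\in\bH$ does not depend on $x$, then $\partial_zv_2=0$, so $v_2=0$. Hence
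\begin{equation}\label{eq:fixed}
\langle Bu,u\rangle=0\quad\text{for }u\in\bH^G.
\end{equation}

\begin{Lemma}\label{lem:morse}
For $\lambda\in(0,\infty)\setminus\Lambda$ we have $W(\lambda)^G=\{0\}$ and
\[
2k(\lambda)=\sum_{\lambda_j<\lambda}\dim\ker(A-\lambda_jB).
\]
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{eq:fixed}. Since $A>0$, the space $W_n(\lambda)$ is the whole negative subspace of the self-adjoint operator $M_n(\lambda)$ on $\bH$. By Lemma \ref{lem:resolvent}, for large $n$ the segment joining $M_n(\lambda)$ and $A-\lambda B$ consists of invertible operators. So $\dim W(\lambda)$ is the Morse index of $A-\lambda B$. After the substitution $u=A^{-1/2}y$, this index becomes the number of eigenvalues of $A^{-1/2}BA^{-1/2}$ greater than $1/\lambda$, counted with multiplicity.
\end{proof}

\subsection{A priori bounds}

\begin{Lemma}\label{lem:apriori}
Let $(u,\lambda,c)$ solve \eqref{eq:wave} with $u\neq0$. Then $|\lambda|\ge\lambda_1$ and $\partial_xu\neq0$. If $0<\lambda\le r$, then $\|Au\|\le C(r)$, where the constant does not depend on $c$.
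\end{Lemma}

\begin{proof}
Multiplying \eqref{eq:wave} by $u$ and using \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:energy}
\langle Au,u\rangle=\lambda\langle Bu,u\rangle=2\lambda\int_\cU\vartheta v_2.
\end{equation}
Since $|\langle Bu,u\rangle|\le\lambda_1^{-1}\langle Au,u\rangle$, we get $|\lambda|\ge\lambda_1$. By \eqref{eq:fixed}, $u\notin\bH^G$.

Let $\lambda>0$. The function $T=\lambda(1-z)+\vartheta$ satisfies $(v-ce_1)\cdot\nabla T=\Delta T$ and takes the values $\lambda$ and $0$ on the plates. The field $v-ce_1$ is divergence free. So testing with $(T-\lambda)_+$ and with $T_-$ gives $0\le T\le\lambda$, and hence $|\vartheta|\le\lambda$. By \eqref{eq:energy} and the Poincar\'e inequality, $\|A^{1/2}u\|\le C\lambda^2$. Finally, \eqref{eq:pyth} and \eqref{eq:Q} yield
\[
\|Au\|\le\lambda\|B\|\,\|u\|+C\|A^{1/2}u\|^{3/2}\|Au\|^{1/2},
\]
which bounds $\|Au\|$.
\end{proof}

In particular, every $(u,\lambda)\in\cN$ has a unique speed $c=c(u,\lambda)$. We put $c=0$ on $\{0\}\times\Lambda$.

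\begin{Lemma}\label{lem:speed}
The function $c$ is continuous on $\cZ$.
\end{Lemma}

\begin{proof}
Both $A$ and $B$ are symmetric and commute with translations. So multiplying \eqref{eq:wave} by $\partial_xu$ gives
\begin{equation}\label{eq:speed}
c\,\|\partial_xu\|^2=-\langle Q(u),\partial_xu\rangle.
\end{equation}
This proves continuity on $\cN$.

Let $(u_k,\mu_k)\in\cN$ converge to $(0,\mu)$ and put $w_k=u_k/\|u_k\|_\bX$. By \eqref{eq:speed}, $\|c_k\partial_xw_k\|\le C\|u_k\|_\bX\to0$. It follows from \eqref{eq:wave} that $(A-\mu_kB)w_k\to0$. Thus every subsequence of $w_k$ has a further subsequence converging in $\bX$ to some $w\neq0$ with $Aw=\mu Bw$. By \eqref{eq:fixed}, $\partial_xw\neq0$. Hence $c_k\to0$.
\end{proof}

\subsection{Unbounded sets of solutions}

\begin{Theorem}\label{thm:benard}
Consider the system \eqref{eq:benard} with any $\Pra>0$ and $\ell>0$, and fix any critical Rayleigh number $\Ra_j=\lambda_j^2$. Then the continuum $\cC(\lambda_j)$ is unbounded, and its projection onto the $\lambda$-axis contains $[\lambda_j,\infty)$.

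Apart from points of $\{0\}\times\Lambda$, it consists of convective flows $(v,\theta)(x-ct,z)$ which do depend on $x$. The speed $c$ varies continuously along $\cC(\lambda_j)$ and vanishes at the bifurcation points. In particular, $\cC(\lambda_j)$ contains such a flow for every non-critical $\Ra>\Ra_j$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:apriori}, the set $\cZ$ has no points with $|\lambda|<\lambda_1$. So the connected set $\cC(\lambda_j)$ lies in $\bX\times[\lambda_1,\infty)$. By Lemma \ref{lem:morse}, the assumptions of Theorem \ref{thm:unb} hold with $I=(0,\infty)$ and $\lambda_0=\lambda_j$. Therefore $\cC(\lambda_j)$ is unbounded.

By Lemma \ref{lem:apriori}, its part with $\lambda\le r$ is bounded for every $r$. Hence its projection is an interval which contains $\lambda_j$ and is unbounded above. The remaining claims follow from Lemmas \ref{lem:apriori} and \ref{lem:speed}.
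\end{proof}

Denote by $\cC_0(\lambda_j)$ the connected component of the set of steady solutions $\{c=0\}\subset\cZ$ which contains $(0,\lambda_j)$.

\begin{Corollary}\label{cor:drift}
Either $\cC_0(\lambda_j)$ reaches every Rayleigh number above $\Ra_j$, or one of its points is a limit of travelling waves with non-zero speeds which belong to $\cC(\lambda_j)$.
\end{Corollary}

\begin{proof}
Suppose that neither statement holds. Then $\cC_0(\lambda_j)$ is compact by Lemma \ref{lem:apriori}, and it has a compact neighbourhood in $\cC(\lambda_j)$ on which $c=0$. The set $\cC_0(\lambda_j)$ is a component of this neighbourhood. Hence it is contained in a compact open subset of $\cC(\lambda_j)$. This is impossible, because $\cC(\lambda_j)$ is connected and unbounded.
\end{proof}

\begin{Remark}
The conclusion of Theorem \ref{thm:benard} on unboundedness carries over to a three-dimensional layer with an arbitrary lattice of horizontal periods. There the linearised problem splits into horizontal Fourier modes. So each critical number is critical for the two-dimensional flows in the direction of some vector $\kappa$ of the dual lattice, with $\ell=2\pi/|\kappa|$. All such flows are periodic with respect to the given lattice.
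\end{Remark}

\begin{Remark}
We do not know whether the second case of Corollary \ref{cor:drift} has to be used for some values of $\Pra$, $\ell$ and $j$. By Example \ref{ex:drift}, an answer requires information on \eqref{eq:benard} beyond its symmetries and the energy identity.
\end{Remark}

\end{document}
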